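\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vc}[1]{{\bf #1}}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\varrho_\ep}
\newcommand{\vrt}{\tilde\varrho_\ep}
\newcommand{\vrb}{\bar\varrho}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vc{u}_\ep}
\newcommand{\vve}{\vc{v}_\ep}
\newcommand{\vw}{\vc{w}_\ep}
\newcommand{\vb}{\vc{b}}
\newcommand{\vU}{\vc{U}}
\newcommand{\ze}{\zeta_\ep}
\newcommand{\va}[1]{\langle #1\rangle}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\loc}{{\rm loc}}
\newcommand{\DC}{C^\infty_c}

\title{A short proof of the low Mach and Rossby number limits\\ for viscous fluids with centrifugal force}
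\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feireisl, Gallagher, G\'erard-Varet and Novotn\'y identified the limit of the rotating compressible Navier-Stokes system with centrifugal force, Rossby number $\ep$ and Mach number $\ep^m$. It is the 2-D incompressible Navier-Stokes system if $m>10$, and a linear equation with a radially symmetric solution if $m=1$. We prove both results by one elementary argument. In terms of the displacement of the fluid particles, the contribution of the fast waves to the convective term is $\ep$ times the time derivative of a bounded quadratic form. The same proof covers all $m>3/2$, and for $m=1$ it relaxes the condition on the adiabatic exponent from $\gamma>3$ to $\gamma>3/2$.
\end{abstract}

\section{Introduction}

Large scale motions of the atmosphere and the oceans are slow compared with both the speed of sound and the rotation of the Earth, see \cite{CDGG}. A basic model for the density $\vr$ and the velocity $\vu$ of such a flow is the scaled \emph{Navier-Stokes system}
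\begin{gather}
\pa_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\pa_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1\ep\,\vb\times\vr\vu+\frac1{\ep^{2m}}\na p(\vr)=\Div\mathbb S(\na\vu)+\frac1{\ep^2}\vr\na G.\label{i2}
\end{gather}
Here $\vb=[0,0,1]$, $G$ is the potential of the centrifugal force, and
\[
\mathbb S(\na\vu)=\mu\Big(\na\vu+\na^t\vu-\frac23\Div\vu\,\mathbb I\Big),\qquad\mu>0.
\]
The fluid fills the slab $\R^2\times(0,1)$ and slips freely along its boundary. After reflection, this amounts to working in
\[
\Omega=\R^2\times{\cal T}^1,\qquad{\cal T}^1=\R/2\mathbb Z,\qquad x=(x_h,x_3),
\]
in the symmetry class
\begin{equation}\label{sym}
\vr\ \text{and}\ \vu_h=[u^1,u^2]\ \text{even in}\ x_3,\qquad u^3\ \text{odd in}\ x_3.
\end{equation}

The limit $\ep\to0$ for weak solutions with ill-prepared data was found by Feireisl, Gallagher, G\'erard-Varet and Novotn\'y \cite{FGGN}. The difficulty lies in the convective term, since the velocity oscillates rapidly in time. The tool used for this term is the local method of Lions and Masmoudi \cite{LM}, which Gallagher and Saint-Raymond \cite{GSR} adapted to rotating fluids. The two regimes have been treated by separate arguments.

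\begin{itemize}
\item \textsc{The anisotropic case.} In \cite{FGGN} the acoustic waves are first removed by a local energy decay estimate on expanding cylinders, which requires $m>10$. Del Santo, Fanelli, Sbaiz and Wr\'oblewska-Kami\'nska \cite{DFSW} later showed that the local method suffices without dispersion. They treat heat conducting fluids under gravity, with $m\ge2$ when the centrifugal force is present.

\item \textsc{The isotropic case $m=1$.} Here the wave operator has variable coefficients. The commutators produced by its regularization are controlled in \cite{FGGN} by a compactness theorem of Masmoudi \cite{Ma} for the density fluctuations, which requires $\gamma>3$. The convective term is then eliminated by two chains of cancellations, one for the vertical average and one for the remainder. In \cite{DFSW} this scaling is considered only without centrifugal force.
\end{itemize}

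We also use the local method. Two observations reduce it to a short computation, common to both regimes.

\begin{itemize}
\item \textsc{Choice of the unknowns.} We divide the momentum equation by the static density \emph{before} regularizing it. Its singular part then has constant coefficients. In the continuity equation, the variable coefficients multiply $\vu$ and $\Div\vu$, which are bounded in $L^2$, so the only commutators are of order zero. No compactness of the density fluctuations is needed. We regularize at the scale $\ep^{1/4}$, so there is only one limit to take.

\item \textsc{The displacement.} The convective term reduces to $\zeta\times\vu$, where $\zeta$ is a corrected vorticity. To leading order $\ep\pa_t\zeta=A\vu$, where $A$ is an ordinary differential operator in $x_3$. The waves can therefore be written as
\[
\zeta=A\xi,\qquad\vu=\ep\pa_t\xi.
\]
For the relevant test fields $\varphi$, the vertical average of $(AX\times Y)\cdot\varphi$ is \emph{symmetric} in $X$ and $Y$. Hence $A\xi\times\ep\pa_t\xi$ may be replaced by $\frac\ep2\pa_t(A\xi\times\xi)$, which tends weakly to zero. This takes the place of the componentwise vorticity computations of \cite{FGGN,GSR}.
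\end{itemize}

We need no dispersive estimate, Helmholtz decomposition or expanding cut-off. Several ingredients are borrowed, although we prove them here. The integration by parts in Proposition~\ref{Pac} is that of \cite{LM}. The vertical average of $\zeta^3$ and its equation appear in \cite{FGGN}, and its compactness is used as in \cite{FG,DFSW}. The relation $\zeta=A\xi$ is a linearized form of Cauchy's vorticity formula. Expressing the effect of waves on a mean flow through particle displacements is a classical idea in geophysics, see Andrews and McIntyre \cite{AM}; in their language, our quadratic form plays the role of a pseudomomentum.

Section~\ref{p} contains the hypotheses, the uniform bounds and the two theorems. Section~\ref{w} contains the part of the proof that is common to both. The theorems are deduced in Sections~\ref{proof1} and~\ref{proof2}.

\section{Preliminaries and main results}\label{p}

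We write $L^a_TL^b_\loc$ for the functions that belong to $L^a(0,T;L^b(K))$ for every compact $K\subset\Omega$, and similarly for Sobolev spaces. The symbol $\iint$ denotes integration over $(0,T)\times\Omega$, and $\va{g}$ is the average of $g$ over $x_3\in{\cal T}^1$. We set $[a_1,a_2]^\perp=[-a_2,a_1]$. All bounds are uniform for small $\ep$.

\subsection{Hypotheses}

The pressure and the potential satisfy
\begin{gather}
p\in C^1[0,\infty)\cap C^2(0,\infty),\quad p'>0\ \text{on}\ (0,\infty),\quad\lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}\in(0,\infty),\quad\gamma>\frac32,\label{hp}\\
G\in W^{1,\infty}_\loc(\Omega),\quad G\ge0,\quad G\ \text{even in}\ x_3.\label{hG}
\end{gather}
The \emph{static density} $\vrt\ge1$ is defined by
\begin{equation}\label{stat}
P(\vrt)=\ep^{2(m-1)}G,\qquad P(\vr)=\int_1^\vr\frac{p'(z)}z\,{\rm d}z.
\end{equation}
We consider two regimes. Each has a limit profile $\vrb\in C^2(\Omega)$, and we set $\beta=\na\log\vrb$:
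\[
\begin{array}{lll}
m>3/2:&\vrb=1,&\beta=0;\\[1mm]
m=1,\ G=|x_h|^2:\quad&\vrb=\vrt=P^{-1}(|x_h|^2),\quad&\beta=[2x_h,0]/p'(\vrb).
\end{array}
\]
In both regimes, by \eqref{stat},
\begin{equation}\label{theta}
\vrt\to\vrb\quad\text{and}\quad\frac{\theta_\ep-1}\ep\to0\quad\text{in}\ W^{1,\infty}_\loc(\Omega),\qquad\text{where}\ \theta_\ep=\vrb/\vrt.
\end{equation}
The initial data are \emph{ill-prepared}, as in \cite{FGGN}: $\vr_{0,\ep}=\vrt+\ep^mr_{0,\ep}$, with
\begin{equation}\label{data}
\|r_{0,\ep}\|_{L^2\cap L^\infty(\Omega)}+\|\vrt^{(\gamma-2)/2}r_{0,\ep}\|_{L^2(\Omega)}+\|\sqrt{\vrt}\,\vu_{0,\ep}\|_{L^2(\Omega)}\le c.
\end{equation}

\subsection{Weak solutions and the energy inequality}

The relative entropy is
\[
E(\vr,\tilde\vr)=\int_{\tilde\vr}^\vr(\vr-z)P'(z)\,{\rm d}z.
\]
A \emph{finite energy weak solution} is a pair $\vre\ge0$, $\vue\in L^2(0,T;W^{1,2}(\Omega;\R^3))$ in the class \eqref{sym} with two properties. First, \eqref{i1} and \eqref{i2} hold against test functions in $\DC([0,T)\times\Omega)$, with the initial values $\vr_{0,\ep}$ and $\vr_{0,\ep}\vu_{0,\ep}$. Second, for a.a.\ $\tau\in(0,T)$,
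\begin{multline}\label{en}
\int_\Omega\Big(\frac12\vre|\vue|^2+\frac{E(\vre,\vrt)}{\ep^{2m}}\Big)(\tau)+\int_0^\tau\!\!\int_\Omega\mathbb S(\na\vue):\na\vue\\
\le\int_\Omega\Big(\frac12\vr_{0,\ep}|\vu_{0,\ep}|^2+\frac{E(\vr_{0,\ep},\vrt)}{\ep^{2m}}\Big).
\end{multline}
We fix a family of such solutions and set
\[
r_\ep=\frac{\vre-\vrt}{\ep^m},\qquad\Pi_\ep=\frac{p(\vre)-p(\vrt)-p'(\vrt)(\vre-\vrt)}{\ep^{2m}},
\]
\[
\mathbb F_\ep=\mathbb S(\na\vue)-\vre\vue\otimes\vue-\Pi_\ep\mathbb I.
\]

\subsection{Uniform bounds}

The estimates of this paragraph are standard. By \eqref{hp}, $P'(z)$ is comparable to $z^{\gamma-2}$ for $z\ge1/2$. Hence, for $\tilde\vr\ge1$:
\begin{itemize}
\item $E(\vr,\tilde\vr)$ is comparable to $P'(\tilde\vr)(\vr-\tilde\vr)^2$ if $|\vr-\tilde\vr|\le1/2$;
\item $E(\vr,\tilde\vr)\ge c(M)(1+\vr^\gamma)$ if $|\vr-\tilde\vr|>1/2$ and $\tilde\vr\le M$;
\item $E(\vr,\tilde\vr)\ge E(1/2,1)>0$ if $\vr\le1/2$.
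\end{itemize}
The first property and \eqref{data} bound the right-hand side of \eqref{en}. Write $g=[g]_{\rm ess}+[g]_{\rm res}$, where $[g]_{\rm ess}=g\,1_{\{|\vre-\vrt|\le1/2\}}$. Then, for a.a.\ $t$ and any compact $K$,
\begin{equation}\label{b1}
\int_\Omega\Big(\vre|\vue|^2+P'(\vrt)[r_\ep]_{\rm ess}^2\Big)\le c,\qquad\int_K[1+\vre^\gamma]_{\rm res}\le c(K)\ep^{2m}.
\end{equation}
With $\sigma=\min\{2,\gamma\}>3/2$, it follows that
\begin{equation}\label{b2}
[r_\ep]_{\rm ess},\ \ \ep^{-m}[r_\ep]_{\rm res},\ \ r_\ep\quad\text{are bounded in}\quad L^\infty_TL^2_\loc,\ \ L^\infty_TL^1_\loc,\ \ L^\infty_TL^\sigma_\loc,
\end{equation}
respectively. In particular, $\vre\to\vrb$ in $L^\infty_TL^\sigma_\loc$.

Integration by parts gives $\int_\Omega\mathbb S(\na\vue):\na\vue\ge\mu\int_\Omega|\na\vue|^2$. The set $\{\vre(t)\le1/2\}$ has measure at most $c\ep^{2m}$, so
\[
\|\vue\|_{L^2(\Omega)}^2\le2\int_\Omega\vre|\vue|^2+c\ep^{4m/3}\|\vue\|^2_{L^6(\Omega)}.
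\]
Since $W^{1,2}(\Omega)\subset L^6(\Omega)$, the last term can be absorbed, and
\begin{equation}\label{b3}
\vue\ \text{is bounded in}\ L^2(0,T;W^{1,2}(\Omega;\R^3)).
\end{equation}
On compact sets we have $|\Pi_\ep|\le c[r_\ep]^2_{\rm ess}+c\ep^{-2m}[1+\vre^\gamma]_{\rm res}$. Therefore
\begin{equation}\label{b4}
\mathbb F_\ep,\ \ r_\ep\vue,\ \ \vre\vue\quad\text{are bounded in}\ L^2_TL^1_\loc.
\end{equation}

Every sequence $\ep\to0$ thus has a subsequence along which $\vue\to\vU$ weakly in $L^2(0,T;W^{1,2}(\Omega;\R^3))$ and $r_\ep\to r$ weakly-(*) in $L^\infty_TL^\sigma_\loc$. Then $\sqrt{\vre}\,\vue\to\sqrt{\vrb}\,\vU$ and $[r_\ep]_{\rm ess}\to r$ in distributions, and \eqref{b1} yields
\begin{equation}\label{b5}
\sqrt{\vrb}\,\vU,\ \ \sqrt{P'(\vrb)}\,r\ \in L^\infty(0,T;L^2(\Omega)).
\end{equation}
We argue along such a subsequence until the limit is shown to be unique.

\subsection{Main results}

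\subsubsection{The multiscale limit}

\begin{Theorem}\label{T1}
Let $m>3/2$, and assume \eqref{hp}, \eqref{hG}, \eqref{data}. Let $\vre,\vue$ be finite energy weak solutions with $\vu_{0,\ep}\to\vU_0$ weakly in $L^2(\Omega;\R^3)$. Then
\begin{equation}\label{rate}
\operatorname*{ess\,sup}_{t\in(0,T)}\|\vre-1\|_{(L^2+L^\gamma)(K)}\le c(K)\,\ep^{\min\{m,\,2m-2\}}
\end{equation}
for every compact $K\subset\Omega$, and
\[
\vue\to\vU=[\vU_h(t,x_h),0]\quad\text{weakly in}\ L^2(0,T;W^{1,2}(\Omega;\R^3)).
\]
Here $\vU_h$ is the unique weak solution in $L^\infty(0,T;L^2(\R^2))\cap L^2(0,T;W^{1,2}(\R^2))$ of
\begin{equation}\label{NS}
\Div_h\vU_h=0,\qquad\pa_t\vU_h+\Div_h(\vU_h\otimes\vU_h)+\na_h\Pi=\mu\Delta_h\vU_h
\end{equation}
whose initial value is the projection of $\va{\vU_{0,h}}$ onto solenoidal fields.
\end{Theorem}

\subsubsection{The stratified limit}

For $m=1$, let $\cal H$ be the Hilbert space of radially symmetric $R\in W^{1,2}_\loc(\R^2)$ with finite energy
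\[
\|R\|_{\cal H}^2=\int_{\R^2}\Big(\vrb\,|\na_hR|^2+\frac{R^2}{P'(\vrb)}\Big).
\]

\begin{Theorem}\label{T2}
Let $m=1$, $G=|x_h|^2$, and assume \eqref{hp}, \eqref{data}. Let $\vre,\vue$ be finite energy weak solutions with $r_{0,\ep}\to r_0$ and $\vu_{0,\ep}\to\vU_0$ weakly in $L^2(\Omega)$. Then
\begin{align*}
r_\ep&\to r\quad\text{weakly-(*) in}\ L^\infty(0,T;L^{\min\{2,\gamma\}}(K))\ \text{for every compact}\ K\subset\Omega,\\
\vue&\to\vU=[\vU_h(t,x_h),0]\quad\text{weakly in}\ L^2(0,T;W^{1,2}(\Omega;\R^3)).
\end{align*}
The function $r=r(t,x_h)$ is radially symmetric, $R=P'(\vrb)r$ belongs to $C([0,T];{\cal H})$, and
\begin{gather}
\na_hR+\vU_h^\perp=0,\label{geo}\\
\pa_t\big(r-\Div_h(\vrb\,\na_hR)\big)+\mu\Delta_h^2R=0.\label{lin}
\end{gather}
The initial value $R(0)=P'(\vrb)r(0)$ is the only element of $\cal H$ such that
\begin{equation}\label{init}
\int_{\R^2}\big(\vrb\,\na_hR(0)\cdot\na_h\psi+r(0)\psi\big)=\int_{\R^2}\big(\vrb\,\va{\vU_{0,h}}\cdot\na_h^\perp\psi+\va{r_0}\psi\big)
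\end{equation}
for all radially symmetric $\psi\in\DC(\R^2)$.
\end{Theorem}

\begin{Remark}
Theorem~1 of \cite{FGGN} is the case $m>10$ of Theorem~\ref{T1}, in which the rate \eqref{rate} is $\ep^m$. Theorem~2 of \cite{FGGN} is the case $\gamma>3$ of Theorem~\ref{T2}. The factor $\mu$ in \eqref{lin} and the energy class $\cal H$ do not appear in the statement given there, but both appear in its proof.
\end{Remark}

\section{Fast waves and the convective term}\label{w}

From now on, $o(1)$ denotes either a number that tends to zero or a function that tends to zero in $L^2_TL^2_\loc$.

\subsection{Reformulation of the equations}

All terms in the weak formulation are locally integrable. By mollification and dominated convergence, we may therefore multiply the test functions by locally Lipschitz functions of $x$. Set
\[
q_\ep=P'(\vrt)r_\ep,\qquad\vve=\frac{\vre\vue}{\vrt}=\vue+\ep^m\frac{r_\ep\vue}{\vrt}.
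\]
By the definition of $\Pi_\ep$ and by \eqref{stat},
\[
p(\vre)=p(\vrt)+\ep^m\vrt q_\ep+\ep^{2m}\Pi_\ep,\qquad\ep^{2(m-1)}\vre\na G=\na p(\vrt)+\ep^mq_\ep\na\vrt.
\]
The weak forms of \eqref{i1} and \eqref{i2} become
\begin{gather}
\iint\big(\ep^mr_\ep\pa_t\chi+\vre\vue\cdot\na\chi\big)=-\int_\Omega\ep^mr_{0,\ep}\chi(0),\label{w1}\\
\begin{split}
\iint\Big(\vre\vue\cdot\pa_t\Phi-\frac1\ep(\vb\times\vre\vue)\cdot\Phi+\frac{q_\ep}{\ep^m}\Div(\vrt\Phi)-\mathbb F_\ep:\na\Phi\Big)\\
=-\int_\Omega\vr_{0,\ep}\vu_{0,\ep}\cdot\Phi(0).
\end{split}\label{w2}
\end{gather}

We call $\psi\in\DC([0,T)\times\R^2)$ \emph{admissible} if $\na\psi$ and $\beta$ are everywhere collinear. This is no restriction if $m>3/2$, and it means that $\psi$ is radially symmetric if $m=1$. We always write
\[
\varphi=\vb\times\na\psi=[\na_h^\perp\psi,0].
\]
For any vector $Y$ and any $C^1$ function $g$, we then have
\begin{equation}\label{adm}
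(\vb\times Y)\cdot\varphi=Y\cdot\na\psi,\qquad\Div\big(g(\vrb)\varphi\big)=0.
\end{equation}
Add \eqref{w1} with $\chi=\theta_\ep\psi/\ep$ to \eqref{w2} with $\Phi=\theta_\ep\varphi$. By \eqref{adm}, the Coriolis term cancels and the term containing $q_\ep$ vanishes:
\begin{multline}\label{slow}
\iint\theta_\ep\big(\vre\vue\cdot\pa_t\varphi+\ep^{m-1}r_\ep\pa_t\psi\big)+\int_\Omega\theta_\ep\big(\vr_{0,\ep}\vu_{0,\ep}\cdot\varphi(0)+\ep^{m-1}r_{0,\ep}\psi(0)\big)\\
=\iint\Big(\mathbb F_\ep:\na(\theta_\ep\varphi)-\psi\,\vre\vue\cdot\frac{\na\theta_\ep}\ep\Big).
\end{multline}
By \eqref{theta}, \eqref{b4} and $\Div\varphi=0$, the right-hand side equals
\begin{equation}\label{rhs}
\iint\big(\mu\na\vU-\vre\vue\otimes\vue\big):\na\varphi+o(1).
\end{equation}
On the left-hand side, $\theta_\ep\vre\vue\to\vrb\vU$ and $\theta_\ep\vr_{0,\ep}\vu_{0,\ep}\to\vrb\vU_0$ weakly in $L^1$ on bounded sets. Only the limit of the convective term remains to be found.

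\subsection{Regularization}

Let $\kappa_\ep(x)$ be a standard radial mollifier at the scale $\ep^{1/4}$. We use two of its properties.
\begin{itemize}
\item[(a)] If $g_\ep$ is bounded in $L^2_TL^1_\loc$, then $\ep\,\kappa_\ep*g_\ep\to0$ in $L^2_TW^{2,2}_\loc$. This follows from Young's inequality, since $\|\kappa_\ep\|_{W^{2,2}}\le c\ep^{-7/8}$.
\item[(b)] If $g_\ep$ is bounded in $L^2_TL^2_\loc$, and $a_\ep\to a$ in $L^\infty_\loc(\Omega)$ with $a$ continuous, then $\kappa_\ep*(a_\ep g_\ep)=a\,\kappa_\ep*g_\ep+o(1)$. Indeed, the difference at $x$ is at most $(\kappa_\ep*|g_\ep|)(x)\operatorname{ess\,sup}_{|y-x|\le\ep^{1/4}}|a_\ep(y)-a(x)|$.
\end{itemize}
Define
\[
\vw=\kappa_\ep*\vve,\qquad\pi_\ep=\kappa_\ep*q_\ep,\qquad\ze=\curl\vw-\ep^{m-1}\frac{\pi_\ep}{p'(\vrb)}\,\vb,
\]
and, for a vector field $X$,
\[
AX=\pa_3X+(\beta\cdot X)\,\vb.
\]
By \eqref{sym}, $w_\ep^3$, $\zeta^1_\ep$ and $\zeta_\ep^2$ are odd in $x_3$, so
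\begin{equation}\label{par}
\va{w^3_\ep}=0,\qquad\va{\ze}=\va{\zeta_\ep^3}\,\vb.
\end{equation}

\begin{Proposition}\label{Preg}
The field $\vw$ is bounded in $L^2_TW^{1,2}_\loc$, and $\vw=\vue+o(1)$. The quantities $\pi_\ep$ and $\ze$ are bounded in $L^2_TL^2_\loc$. Moreover,
\begin{align}
\ep^m\pa_t\pi_\ep+P'(\vrb)\Div(\vrb\,\vw)&=o(1),\label{r1}\\
\ep\pa_t\vw+\vb\times\vw+\ep^{1-m}\na\pi_\ep&=o(1),\label{r2}\\
\ep\pa_t\ze-A\vw&=o(1).\label{r3}
\end{align}
\end{Proposition}

\begin{proof}
By (a) and \eqref{b4}, $\vw-\kappa_\ep*\vue\to0$ in $L^2_TW^{2,2}_\loc$. Together with \eqref{b3}, this gives the claims on $\vw$. The bound on $\pi_\ep$, and hence on $\ze$, follows from \eqref{b2}, with (a) applied to the residual part.

Take $\chi$ in \eqref{w1} to be $P'(\vrt)$ times a test function, and $\Phi$ in \eqref{w2} to be $1/\vrt$ times a test field. We obtain, in distributions,
\begin{align*}
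\ep^m\pa_tq_\ep+p'(\vrt)\Div\vue+P'(\vrt)\na\vrt\cdot\vue&=\ep^m\big(r_\ep\vue\cdot\na[P'(\vrt)]-\Div(q_\ep\vue)\big),\\
\ep\pa_t\vve+\vb\times\vve+\ep^{1-m}\na q_\ep&=\ep\big(\Div(\mathbb F_\ep/\vrt)-\mathbb F_\ep\na(1/\vrt)\big).
\end{align*}
Convolve these equations with $\kappa_\ep$. By (a) and \eqref{b4}, both right-hand sides then tend to zero in $L^2_TW^{1,2}_\loc$. This proves \eqref{r2}, and also \eqref{r1} in view of (b) and \eqref{theta}. Since the curl of the remainder in \eqref{r2} is $o(1)$ as well,
\[
\ep\pa_t\curl\vw=\pa_3\vw-(\Div\vw)\,\vb+o(1).
\]
By \eqref{r1}, $-\ep^m\pa_t\pi_\ep/p'(\vrb)=\Div\vw+\beta\cdot\vw+o(1)$, and \eqref{r3} follows.
\end{proof}

The convolved equations also show that, for fixed $\ep$, the functions $\vw$, $\pi_\ep$ and all their space derivatives lie in $W^{1,2}(0,T;L^2_\loc)$. This justifies the integrations by parts in time below.

Letting $\ep\to0$ in \eqref{r3} gives $A\vU=0$. The vertical average of this relation is $\beta\cdot\va{\vU}=0$, and its horizontal part is $\pa_3\vU_h=0$. Hence $\beta\cdot\vU=0$ and $\pa_3U^3=0$. Since $U^3$ is odd, and since \eqref{r1} gives $\Div(\vrb\vU)=0$, we conclude that
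\begin{equation}\label{ker}
\vU=[\vU_h(t,x_h),0],\qquad\beta\cdot\vU=0,\qquad\Div_h\vU_h=0.
\end{equation}

\subsection{Acoustic waves}

\begin{Proposition}\label{Pac}
If $\psi$ is admissible and vanishes near $t=0$, then
\[
\iint\vre\vue\otimes\vue:\na\varphi=-\iint\vrb\,(\ze\times\vw)\cdot\varphi+o(1).
\]
\end{Proposition}

\begin{proof}
We know that $\vre\to\vrb$ in $L^\infty_TL^{3/2}_\loc$, that $\vue$ is bounded in $L^2_TL^6_\loc$, and that $\vw=\vue+o(1)$. So we may replace $\vre\vue\otimes\vue$ by $\vrb\,\vw\otimes\vw$. Now
\[
\Div(\vrb\,\vw\otimes\vw)=\vw\Div(\vrb\,\vw)+\vrb\,(\curl\vw)\times\vw+\tfrac12\vrb\,\na|\vw|^2.
\]
The last term is orthogonal to $\varphi$ by \eqref{adm}. For the first, we use \eqref{r1}, integrate by parts in time, and use \eqref{r2}:
\begin{align*}
\iint(\vw\cdot\varphi)\Div(\vrb\,\vw)&=\iint\frac{\pi_\ep}{P'(\vrb)}\,\ep^m\pa_t\vw\cdot\varphi+o(1)\\
&=-\iint\frac1{P'(\vrb)}\Big(\frac12\na\pi_\ep^2+\ep^{m-1}\pi_\ep\,\vb\times\vw\Big)\cdot\varphi+o(1).
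\end{align*}
The gradient drops out, again by \eqref{adm}. Since $1/P'(\vrb)=\vrb/p'(\vrb)$, the remaining term combines with $\vrb\,(\curl\vw)\times\vw$ to give $\vrb\,\ze\times\vw$.
\end{proof}

\subsection{The displacement identity}

\begin{Lemma}\label{Ldis}
Let $\psi$ be admissible, with $\varphi$ compactly supported in $(0,T)\times K$, where $K=D\times{\cal T}^1$ and $D\subset\R^2$ is compact. Suppose that $\xi_\ep$ and $\pa_3\xi_\ep$ belong to $W^{1,2}(0,T;L^2(K;\R^3))$ and are bounded in $L^2((0,T)\times K)$. Then
\[
\iint\vrb\,(A\xi_\ep\times\ep\pa_t\xi_\ep)\cdot\varphi=-\frac\ep2\iint\vrb\,(A\xi_\ep\times\xi_\ep)\cdot\pa_t\varphi=O(\ep).
\]
\end{Lemma}

\begin{proof}
By \eqref{adm},
\[
\va{AX\times Y}\cdot\varphi=\va{\pa_3X\times Y}\cdot\varphi+\va{(\beta\cdot X)(\na\psi\cdot Y)}.
\]
The first term is symmetric in $X$ and $Y$, because $\pa_3X\times Y-\pa_3Y\times X=\pa_3(X\times Y)$. So is the second, because $\beta$ and $\na\psi$ are collinear. Therefore
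\[
2\va{A\xi_\ep\times\pa_t\xi_\ep}\cdot\varphi=\big(\pa_t\va{A\xi_\ep\times\xi_\ep}\big)\cdot\varphi.
\]
Multiply by $\ep\vrb/2$ and integrate by parts in time.
\end{proof}

To construct $\xi_\ep$ we use the vertical primitive $I$, defined by
\[
\pa_3Ig=g-\va g,\qquad\va{Ig}=0.
\]
It is bounded on $L^2({\cal T}^1)$, it commutes with $\pa_t$ and with multiplication by functions of $x_h$, and $I\pa_3g=g-\va g$.

\section{Anisotropic scaling: Proof of Theorem~\ref{T1}}\label{proof1}

Here $\vrb=1$ and $A=\pa_3$. Estimate \eqref{rate} follows from \eqref{b2}, since $\vre-1=\ep^mr_\ep+O(\ep^{2m-2})$ on compact sets. We claim that
\begin{equation}\label{conv1}
\iint\vre\vue\otimes\vue:\na\varphi\to\iint\vU\otimes\vU:\na\varphi
\end{equation}
for all $\psi\in\DC([0,T)\times\R^2)$. Both tensors are bounded in $L^\infty(0,T;L^1(\Omega))$, so we may assume that $\psi$ vanishes near $t=0$.

\subsection{The oscillating part}

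Set $\xi_\ep=I\ze$. By \eqref{r3},
\[
A\xi_\ep=\ze-\va{\ze},\qquad\ep\pa_t\xi_\ep=\vw-\va{\vw}+o(1).
\]
By Lemma~\ref{Ldis}, the product of the two oscillating parts contributes $o(1)$ to $\iint(\ze\times\vw)\cdot\varphi$. The mixed products have zero vertical average. Using \eqref{par} and \eqref{adm}, we are left with
\begin{equation}\label{mean}
\iint(\ze\times\vw)\cdot\varphi=\iint\va{\zeta_\ep^3}\,\va{\vw}\cdot\na\psi+o(1).
\end{equation}

\subsection{Compactness of the averaged vorticity}

Let $D\subset\R^2$ be any open disc, and let
\[
Z_\ep=\curl_h\va{\vc v_{\ep,h}}-\ep^{m-1}\va{\theta_\ep r_\ep}.
\]
For a test function $\psi\in\DC((0,T)\times D)$, the left-hand side of \eqref{slow} is the action of $\pa_tZ_\ep$ on $\psi$. By \eqref{theta} and \eqref{b4}, the right-hand side is bounded by $c(D)\|\psi\|_{L^2(0,T;W^{2,\infty})}$. As $D$ is arbitrary, $\pa_tZ_\ep$ and $\pa_t(\kappa_\ep*Z_\ep)$ are bounded in $L^2(0,T;W^{-4,2}(D))$.

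Like $\pi_\ep$, the function $\kappa_\ep*(\theta_\ep r_\ep)$ is bounded in $L^2_TL^2_\loc$. Since $m>1$, it follows that $\kappa_\ep*Z_\ep=\va{\zeta^3_\ep}+o(1)$, which is bounded in $L^2((0,T)\times D)$ and converges weakly to $\curl_h\vU_h$. The embedding $L^2(D)\subset W^{-1,2}(D)$ is compact, so the Aubin-Lions lemma gives
\[
\va{\zeta_\ep^3}\to\curl_h\vU_h\quad\text{strongly in}\ L^2(0,T;W^{-1,2}(D)).
\]
For $D$ large, $\va{\vw}\cdot\na\psi\to\vU\cdot\na\psi$ weakly in $L^2(0,T;W^{1,2}_0(D))$. Hence \eqref{mean} converges to
\[
\iint(\curl_h\vU_h)\,\vU\cdot\na\psi=\iint\big((\curl\vU)\times\vU\big)\cdot\varphi=-\iint\vU\otimes\vU:\na\varphi.
\]
With Proposition~\ref{Pac}, this proves \eqref{conv1}.

\subsection{Conclusion}

We let $\ep\to0$ in \eqref{slow}, using \eqref{rhs} and \eqref{conv1}. With $\phi=\na_h^\perp\psi$,
\[
\int_0^T\!\!\int_{\R^2}\big(\vU_h\cdot\pa_t\phi+(\vU_h\otimes\vU_h-\mu\na_h\vU_h):\na_h\phi\big)=-\int_{\R^2}\va{\vU_{0,h}}\cdot\phi(0).
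\]
Every solenoidal $\phi\in\DC([0,T)\times\R^2;\R^2)$ has this form. By \eqref{b3}, \eqref{b5} and \eqref{ker}, $\vU_h$ is thus a weak solution of \eqref{NS} in $L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2})$ with the stated initial value. In two dimensions there is only one solution in this class for given solenoidal $L^2$ data, see \cite{LP,CDGG}. So the whole family converges, and Theorem~\ref{T1} is proved. \qed

\begin{Remark}
The strict inequality $m>3/2$ was used only to discard the last term of \eqref{slow}. For $m=3/2$ we have $\na\theta_\ep/\ep\to-\na G/p'(1)$ in $L^\infty_\loc$. The same proof then shows that the vorticity $\omega=\curl_h\vU_h$ of any accumulation point satisfies
\[
\pa_t\omega+\vU_h\cdot\na_h\omega-\mu\Delta_h\omega=\vU_h\cdot\na_h\va G/p'(1).
\]
The centrifugal force thus enters the limit equation at this exponent.
\end{Remark}

\section{Isotropic scaling: Proof of Theorem~\ref{T2}}\label{proof2}

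Here $m=1$, $\theta_\ep=1$, and $\pi_\ep\to R=P'(\vrb)r$ in distributions. The limit of \eqref{r2} is $\vb\times\vU+\na R=0$. Hence $R$ is independent of $x_3$ and \eqref{geo} holds, that is, $\vU_h=\na_h^\perp R$. The relation $\beta\cdot\vU=0$ in \eqref{ker} says that the angular derivative of $R$ vanishes. So $R$ and $r$ are radially symmetric.

\subsection{The convective term}

We claim that, for every radially symmetric $\psi\in\DC([0,T)\times\R^2)$,
\begin{equation}\label{conv2}
\iint\vre\vue\otimes\vue:\na\varphi\to0.
\end{equation}
As before, we may assume that $\psi$ vanishes near $t=0$. We may also assume that $\varphi$ vanishes near the axis $x_h=0$. To see this, fix a radial $\chi\in\DC(\{|x_h|<2\})$ equal to $1$ for $|x_h|\le1$. The field $\varphi_\eta=(1-\chi(x_h/\eta))\varphi$ also comes from an admissible function. Since $\varphi=0$ on the axis, $\na(\varphi-\varphi_\eta)$ is bounded uniformly in $\eta$. Replacing $\varphi$ by $\varphi_\eta$ therefore changes the integral by at most
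\[
c\,\|\vre\|_{L^\infty(0,T;L^{3/2}(\{|x_h|\le2\eta\}))}\,\|\vue\|^2_{L^2(0,T;L^6(\Omega))}.
\]
This tends to zero with $\eta$, uniformly in $\ep$, because $\vre$ is bounded in $L^\infty_TL^\sigma_\loc$ and $\sigma>3/2$.

Away from the axis $\beta\ne0$, and we set
\[
\xi_\ep=I\ze-(\beta\cdot I^2\ze)\,\vb+\va{\zeta_\ep^3}\frac\beta{|\beta|^2}.
\]
On any set $\{a\le|x_h|\le a'\}$ with $a>0$, this field has the regularity and the bounds required in Lemma~\ref{Ldis}. Using $\beta\cdot\vb=0$ and \eqref{par}, we find
\[
A\xi_\ep=\big(\ze-\va{\ze}\big)-(\beta\cdot I\ze)\,\vb+\big(\beta\cdot I\ze+\va{\zeta_\ep^3}\big)\vb=\ze.
\]
By \eqref{r3},
\begin{align*}
\ep\pa_t\xi_\ep&=\big(\vw-\va{\vw}+(\beta\cdot I\vw)\,\vb\big)-(\beta\cdot I\vw)\,\vb+(\beta\cdot\va{\vw})\frac\beta{|\beta|^2}+o(1)\\
&=\vw-\Big[\va{\vw}-(\beta\cdot\va{\vw})\frac\beta{|\beta|^2}\Big]+o(1)
\end{align*}
on the same sets. Both $\varphi$ and the vector in square brackets are horizontal and orthogonal to $\beta$, so they are collinear. Consequently,
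\[
\iint\vrb\,(\ze\times\vw)\cdot\varphi=\iint\vrb\,(A\xi_\ep\times\ep\pa_t\xi_\ep)\cdot\varphi+o(1).
\]
Now \eqref{conv2} follows from Lemma~\ref{Ldis} and Proposition~\ref{Pac}.

\subsection{Conclusion}

Denote the right-hand side of \eqref{init} by $\ell(\psi)$. We let $\ep\to0$ in \eqref{slow}, using \eqref{rhs}, \eqref{conv2} and $\vU_h=\na_h^\perp R$. For all radially symmetric $\psi\in\DC([0,T)\times\R^2)$, we get
\begin{equation}\label{var}
-\int_0^T(R,\pa_t\psi)_{\cal H}+\mu\int_0^T\!\!\int_{\R^2}\na_h^2R:\na_h^2\psi=\ell(\psi(0)).
\end{equation}
The left-hand side of \eqref{lin} is a rotation invariant distribution. By \eqref{var} it vanishes on radial test functions, so it is zero.

It remains to identify the initial value and to prove uniqueness. Let ${\cal V}=\{Y\in{\cal H}\,:\,\na_h^2Y\in L^2(\R^2)\}$, with its natural norm. By \eqref{b3} and \eqref{b5}, $R\in L^2(0,T;{\cal V})$.

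Radial functions in $\DC(\R^2)$ are dense in $\cal H$ and in $\cal V$. Indeed, \eqref{hp} gives $p'(\vrb)\le c(1+P(\vrb))=c(1+|x_h|^2)$, whence
\[
\int_{\R^2}\vrb\,\Big(|\na_hY|^2+\frac{Y^2}{1+|x_h|^2}\Big)\le c\,\|Y\|^2_{\cal H}.
\]
Since $\vrb\ge1$, dominated convergence shows that $\chi(x_h/n)Y\to Y$ in either space as $n\to\infty$. It then suffices to mollify with a radial kernel.

By \eqref{data}, $\sqrt{\vrb}\,\vU_0$ and $\sqrt{P'(\vrb)}\,r_0$ are square integrable, so $\ell$ is bounded on $\cal H$. By density, there is exactly one $R_0\in{\cal H}$ with $(R_0,\psi)_{\cal H}=\ell(\psi)$ for all radial $\psi\in\DC(\R^2)$. Moreover, \eqref{var} extends to $\psi=g(t)Y$ with $g\in\DC[0,T)$ and $Y\in\cal V$.

We now apply the theorem of J.-L. Lions on linear parabolic problems \cite[Chapter 3]{LiMa}. Let ${\cal V}\subset{\cal H}$ be a dense continuous embedding of separable Hilbert spaces, and let $B$ be a bounded bilinear form on $\cal V$ with $B(Y,Y)+\|Y\|_{\cal H}^2\ge c\|Y\|^2_{\cal V}$, $c>0$. For $R_0\in\cal H$, the theorem gives exactly one $R\in L^2(0,T;{\cal V})$ such that
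\[
\int_0^T\big(B(R,Y)\,g-(R,Y)_{\cal H}\,g'\big)=(R_0,Y)_{\cal H}\,g(0)
\]
for all such $g$ and $Y$. This solution lies in $C([0,T];{\cal H})$ and satisfies $R(0)=R_0$.

With $B(R,Y)=\mu\int_{\R^2}\na_h^2R:\na_h^2Y$, this yields \eqref{init}. It also shows that $R$, and hence $r$ and $\vU$, do not depend on the subsequence. Theorem~\ref{T2} is proved. \qed

\end{document}
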